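# Compact sets that are not Haar null, and a negative answer to Darji's decomposition problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a non-locally compact Polish group containing a compact set into which every compact set can be conjugated. This set is neither Haar null nor Haar meager, although it generates a meager subgroup. In non-locally compact closed subgroups of $S_\infty$, by contrast, we prove that compact sets are always Haar null. We also exhibit an uncountable Polish group in which every Haar null set is meager, answering questions of Darji and of Elekes and Vidnyánszky.

## 1. Introduction

A subset of a Polish group $G$ is *Haar null* [Ch] if it lies in a Borel set $B$ for which some Borel probability measure $\mu$ satisfies $\mu(gBh)=0$ for all $g,h\in G$. It is *Haar meager* [Da] if it lies in a Borel set $B$ for which some continuous map $f$ from a nonempty compact metric space to $G$ makes every $f^{-1}(gBh)$ meager. In locally compact groups these are the usual null and meager sets. *Left* Haar null sets are defined using only the translates $gB$.

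Bingham and Ostaszewski [BO] study how much of the Steinhaus–Weil theorem, its converses, and measure–category duality survives without local compactness. We settle two basic problems of this kind.

**Problem 1.** *Are compact subsets of a non-locally compact Polish group Haar null? Are they Haar meager?*

Even a very weak Steinhaus–Weil theorem, saying only that a non-negligible Borel set generates an open subgroup, would give a positive answer. The following was known.

* The answer is positive for abelian groups (Christensen [Ch], Jabłońska [Ja]) and for groups with a two-sided invariant metric (see the survey [EN]).
* Doležal and Vlasák [DV] discuss the general Haar meager question and settle it for $S_\infty$ and for groups with a two-sided invariant metric.
* For left Haar null sets, Solecki [So] proved the Steinhaus–Weil theorem in groups that are amenable at 1. Dodos [Do] proved a weak form in all Polish groups. It implies that compact subsets of non-locally compact Polish groups are always left Haar null and right Haar null.

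**Problem 2 (Darji).** *Is every uncountable Polish group the union of a meager set and a Haar null set?*

This is [EV, Question 5.6] and [DEKKV, Question 1.5]. It is equivalent (see [EN, §5.4]) to asking whether every countable subset of such a group lies in a Haar null $G_\delta$ set [EV, Question 5.5], [Ba, Problem 2]. Positive answers were known for locally compact groups, abelian groups, $S_\infty$, and many automorphism and homeomorphism groups; see [DEKKV] and [EN, §5.4].

To my knowledge both problems were open. Both have negative answers.

**Theorem A.** *There are a non-locally compact Polish group $G$, with a complete left-invariant metric, and a compact set $K\subseteq G$ with the following property. For every compact $C\subseteq G$ and every neighbourhood $U$ of $1$, some $h\in G$ satisfies*
$$h^{-1}Ch\subseteq K\cap U .$$
*In particular, $K$ is neither Haar null nor Haar meager.*

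The last assertion holds because every Borel probability measure gives positive mass to a compact set, and continuous images of compact spaces are compact. Any countably many translates of $K$ generate a $\sigma$-compact, hence meager, subgroup. So even the weak Steinhaus–Weil statement above is false.

A Polish group is *non-archimedean* if its open subgroups form a basis at $1$. Equivalently, it is isomorphic to a closed subgroup of $S_\infty$.

**Theorem B.** *There is an uncountable non-archimedean Polish group $P$ in which every comeager set contains a two-sided translate of every compact set. Consequently:*

1. *every Haar null subset of $P$ is meager;*
2. *$P$ is not the union of a meager set and a Haar null set;*
3. *no countable dense subset of $P$ lies in a Haar null $G_\delta$ set.*

Problem 1 has a positive answer throughout this class of groups.

**Theorem C.** *A non-archimedean Polish group is locally compact if and only if it contains a compact set that is not Haar null. The same holds with "Haar meager" in place of "Haar null".*

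If universally measurable sets replace Borel sets in the definition of Haar null, all these statements remain true, with B(1) restricted to sets having the Baire property.

We use one standard lifting fact. If $q:H\to G$ is a continuous open surjection of Polish groups, then every compact subset of $G$ is the image of a compact subset of $H$. Hence every compactly supported probability measure on $G$ is the image of one on $H$.

Sections 2 and 3 prove Theorem A. Sections 4 and 5 are independent of them and of each other.

## 2. A lemma on words

To prove Theorem A we will adjoin conjugators freely and declare the resulting conjugates to be small. The difficulty is to show that the group does not then collapse. This section provides the tool for that.

Let $\Lambda$ be a group and $F$ the free group on $t_1,\dots,t_m$. An *expression* is a finite, possibly empty, sequence of *items*. An item is one of the following:

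* a *constant* $g\in\Lambda$;
* a *letter* $t_k^{\pm1}$;
* a *$k$-bracket* $[k;E']$, whose *content* $E'$ is an expression in which every item that is a letter has index greater than $k$.

The last restriction concerns only letters that are themselves items of $E'$. Brackets of any index may occur in $E'$.

Recursively replacing $[k;E']$ by $t_k^{-1}E't_k$ turns an expression $E$ into a word, with value $\operatorname{val}E\in\Lambda*F$.

The *nodes* of $E$ are $E$ itself (the *root*, of depth $0$) and the contents of all its brackets, counted by occurrence. They form a tree. The *gaps* of a node are the places in the word before, between and after its items. To *empty* a node is to replace it by the empty sequence.

An *automaton* is a set $Y$ of states with a right $F$-action, a subset of *active* states, and an active initial state. It reads a word from left to right: letters act on the state, and constants leave it unchanged. A gap is active if the state there is active.

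Let $f(w)\in\Lambda$ be the product, in order, of the constants of $w$ that are read in active states. This depends only on the value of $w$. Indeed, $\Lambda*F$ acts on $\Lambda\times Y$: the group $F$ acts on the second coordinate, and $\Lambda$ multiplies the first coordinate on the right when the second is active. We obtain a function
$$f:\Lambda*F\to\Lambda,\qquad f|_\Lambda=\mathrm{id}.$$
It need not be a homomorphism.

**Lemma 1.** *Given $m,d\ge0$ and $\ell,c\ge1$, there are an automaton and an integer $D\geq 1$ such that the following hold for every expression with at most $\ell$ items at the root and at most $c$ items in every other node.*

(a) *The gaps of each node are all active or all inactive. We call the node active or inactive accordingly.*

(b) *The parent of an active node is active. Nodes of depth at most $d$ are active, and nodes of depth at least $D$ are inactive.*

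(c) *Emptying inactive nodes does not change the status of any remaining node. Hence it does not change $f(\operatorname{val}E)$.*

**Proof.** We use induction on $m$. For $m=0$ there are no brackets; take one state and $D=1$.

Let $m\geq1$ and $R=\ell+d$. For $a=-\ell,\dots,R$ in turn, apply the induction hypothesis to $t_2,\dots,t_m$ with parameters $d,\ell_a,c$. This gives an automaton $Y_a$ and a depth bound $\delta_a$. Here
$$\ell_{-\ell}=\ell,\qquad \ell_{a+1}=\ell+c\,\ell_a(c+1)^{\delta_a}.$$
Put $D=1+\sum_a\delta_a$.

*The automaton.* Its states are the pairs $(a,y)\in\mathbb Z\times\prod_{b=-\ell}^RY_b$. We call $a$ the *sheet*. A state is *open* if $-\ell\le a\le R$ and $y_b$ is active for every $b<a$. It is *active* if it is open and $y_a$ is active.

The letter $t_1$ lowers the sheet by one. For $k\ge2$, the letter $t_k$ acts on the coordinate $y_a$ if the state is open, and otherwise does nothing. This is a permutation, because openness on sheet $a$ does not depend on $y_a$. Initially the sheet is $0$ and every $y_b$ is in its initial state.

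*Reading an expression $E$.* The letters $t_1^{\pm1}$ occur as items only at the root. So the root gaps lie on sheets in $[-\ell,\ell]$, and the gaps of any other node lie on a single sheet. Entering a $1$-bracket raises the sheet by one. Entering any other bracket leaves it unchanged.

A *block on sheet $a$* is either

(i) a root item other than $t_1^{\pm1}$ that begins on sheet $a$, or

(ii) the content of a $1$-bracket that begins on sheet $a-1$.

The blocks on sheet $a$ are disjoint. They contain all non-root nodes on that sheet and all occurrences of $t_2^{\pm1},\dots,t_m^{\pm1}$ read on it. While such a block is read, the sheet stays at least $a$, so the coordinates $y_b$ with $b<a$ do not change. Thus either all or none of its gaps on sheet $a$ are open. In the first case we call the block open. A block of type (ii) is open exactly when $a\le R$ and the gap just before its bracket is active.

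For $-\ell\le a\le R$, form $E_a$ by concatenating the open blocks on sheet $a$ and replacing each outermost $1$-bracket in them by a placeholder constant. This is an expression in $t_2,\dots,t_m$. The coordinate $y_a$ evolves exactly as $Y_a$ does when reading $E_a$.

The root of $E_a$ has at most $\ell_a$ items. For $a=-\ell$ this holds because there are no blocks of type (ii). If it holds for $a$, the induction hypothesis applies to $E_a$. The open blocks of type (ii) on sheet $a+1$ then come from placeholders in active nodes of $E_a$. There are at most $\ell_a(c+1)^{\delta_a}$ of these, and each such block has at most $c$ items. This gives the bound for $a+1$.

*Proof of (a).* At a root gap of $E$, no block is partly read. So each $y_b$ is the state at a root gap of $E_b$, and is active. Hence the root of $E$ is active and all blocks of type (i) are open.

Consider any other node, on sheet $a$. Its gaps are active exactly when its block is open and its image in $E_a$ is active. This image is a node of $E_a$ or a segment of the root of $E_a$. This proves (a).

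*Proof of (b).* If an active node is a block of type (ii), its parent is active by the criterion for openness. For any other active non-root node, the parent is the root or lies in the same block, and we apply (b) to $E_a$.

A node of depth at most $d$ lies on a sheet $a\le R$. By induction on depth its block is open. Its image has depth at most $d$, so the node is active.

On the path from the root to an active node, the non-root nodes on sheet $a$ have images of distinct depths less than $\delta_a$. So the path has length less than $D$.

*Proof of (c).* An open block of type (ii) is an active node, so neither it nor any of its ancestors is emptied. By induction on $a$, using (c) for $E_{a-1}$, the operation preserves the list of open blocks on sheet $a$ and changes $E_a$ only by emptying inactive nodes. The description of active nodes in the proof of (a) now gives (c). ∎

## 3. Proof of Theorem A

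### 3.1. Parameters

Let $\Gamma$ be the free group on letters $t_{m,k}$, $1\le k\le m$. Let $\Gamma_m$ be generated by the letters with first index at most $m$, and let $\Gamma_0=1$. Thus
$$\Gamma_m=\Gamma_{m-1}*F(t_{m,1},\dots,t_{m,m}).$$
Put $D_0=0$. For $m\ge1$, apply Lemma 1 to this free product with $\ell=c=3\cdot2^{m+1}$ and $d=D_{m-1}$. We obtain an integer $D_m$ and a function $f_m:\Gamma_m\to\Gamma_{m-1}$.

Set $n_1=1$ and $n_{m+1}=n_m+D_m+1$. The *epoch* $e(n)$ of $n\ge1$ is the $m$ with $n_m\le n<n_{m+1}$.

A *history* is a sequence of integers $\lambda=(\lambda_b,\dots,\lambda_e)$ with $1\le b\le e$, $\lambda_b=1$ and $1\le\lambda_m\le m$. We always write $b$ for its first index. Let $\lambda|m$ be its initial segment ending at index $m$, and put
$$h_\lambda=t_{e,\lambda_e}\cdots t_{b+1,\lambda_{b+1}}\,t_{b,1}^{D_b}.$$

### 3.2. Formal conjugates

We define finite sets $\emptyset=A_0\subseteq A_1\subseteq\cdots$, the free groups $\Phi_n$ on $A_n$, retractions $\pi_{n-1}:\Phi_n\to\Phi_{n-1}$, and weighted word lengths $w_n$ on $\Phi_n$.

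The elements of $A_n\setminus A_{n-1}$ are the generators of *stage* $n$ and *epoch* $e(n)$. They are:

* the letters $t_{m,1},\dots,t_{m,m}$, if $n=n_m$;
* the *symbols* $\langle\lambda,x\rangle_n$, where $\lambda=(\lambda_b,\dots,\lambda_{e(n)})$ is a history with $b<e(n)$, where $x\in\Phi_{n-1}$, and where
$$w_{n-1}(x)<2^{-\max\lambda},\tag{1}$$
$$\langle\lambda|e(n-1),\pi_{n-2}x\rangle_{n-1}\in A_{n-1}\quad\text{if } e(n-1)>b.\tag{2}$$

The retraction $\pi_{n-1}$ sends $\langle\lambda,x\rangle_n$ to the symbol in (2) if $e(n-1)>b$. It sends all other generators of stage $n$ to $1$.

The length $w_n$ of an element is the sum of the weights in its reduced word. A letter $t_{m,k}$ with $m\in\{e(n)-1,e(n)\}$ has weight $2^{-k}$. Every other element of $A_n$ has weight $2^{-e(n)}$.

All weights at stage $n$ are at least $2^{-e(n)}$. So, inductively, $w_n$-balls are finite and each $A_n$ is finite. The weight of a fixed generator is non-increasing in $n$ and tends to $0$.

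Let $\Phi=\bigcup_n\Phi_n$, and write $\pi_n:\Phi\to\Phi_n$ also for the composed retraction. For $1\le n\le j$,
$$\pi_n\langle\lambda,x\rangle_j=\begin{cases}\langle\lambda|e(n),\pi_{n-1}x\rangle_n,&e(n)>b,\\ 1,&e(n)\le b.\end{cases}\tag{3}$$
Define a homomorphism $\operatorname{ev}:\Phi\to\Gamma$ recursively by
$$\operatorname{ev}t_{m,k}=t_{m,k},\qquad \operatorname{ev}\langle\lambda,x\rangle_n=h_\lambda^{-1}(\operatorname{ev}x)h_\lambda.$$
Then $\operatorname{ev}\Phi_n\subseteq\Gamma_{e(n)}$.

### 3.3. The group

Let
$$H=\{x=(x_n)\in\varprojlim\Phi_n: w_n(x_n)\to0\},\qquad \|x\|=\sup_nw_n(x_n).$$
This is a group, and $\|x^{-1}y\|$ is a left-invariant metric on it. If $\|v\|<2^{-e(n)}$, then $v_j=1$ for all $j\le n$.

Conjugation by each $x\in H$ is continuous. Indeed, choose $n$ with $w_j(x_j)<\varepsilon$ for $j>n$. Then $\|v\|<\min(\varepsilon,2^{-e(n)})$ implies $\|x^{-1}vx\|\le3\varepsilon$. So $H$ is a topological group.

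A Cauchy sequence is eventually constant in each coordinate. It converges uniformly to its coordinatewise limit, which therefore lies in $H$. So the metric is complete.

Embed $\Phi$ in $H$ by $x\mapsto(\pi_nx)_n$. For $x\in H$ we have
$$\|x_n^{-1}x\|\le w_n(x_n)+\sup_{j>n}w_j(x_j)\longrightarrow0.\tag{4}$$
Thus the countable group $\Phi$ is dense, and $H$ is Polish.

The set
$$K_0=\{x\in H:w_n(x_n)\le2^{-e(n)}\text{ for all }n\}$$
is closed. Its elements have only finitely many possible $n$th coordinates, and two elements with the same $n$th coordinate are within distance $2\cdot2^{-e(n)}$. Hence $K_0$ is compact.

Let $N$ be the closure of $\ker(\operatorname{ev})$ in $H$. It is normal because $\Phi$ is dense. Put
$$G=H/N,$$
and let $K$ be the image of $K_0$. The group $G$ is Polish, and the quotient metric is left-invariant and complete.

### 3.4. Conjugating compact sets into $K$

By the lifting fact it suffices to consider a nonempty compact set $C\subseteq H$. Since $C$ is totally bounded, $\varepsilon_n=\sup_{x\in C}w_n(x_n)$ tends to $0$.

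Take any $b$ so large that $\varepsilon_j<1/2$ for all $j\ge n_b-1$. Put $\lambda_b=1$. For $m>b$, let $\lambda_m$ be the largest $k\le m$ such that $\varepsilon_j<2^{-k}$ for all $j\ge n_m-1$. Then $\lambda_m\to\infty$.

Put $h_n=h_{\lambda|e(n)}\in\Phi_n$ if $e(n)\ge b$, and $h_n=1$ otherwise. These elements are compatible with the retractions. For $e=e(n)\ge b+2$,
$$w_n(h_n)\le(D_b+e)2^{-e}+2^{-\lambda_{e-1}}+2^{-\lambda_e}\longrightarrow0.$$
So $h=(h_n)$ belongs to $H$.

For $x\in C$, put $s_n=\langle\lambda|e(n),x_{n-1}\rangle_n$ if $e(n)>b$, and $s_n=1$ otherwise. Condition (1) holds by the choice of $\lambda$, and (2) holds by induction on $n$. Thus $s=(s_n)\in K_0$ and $\|s\|\le2^{-b-1}$.

For large $n$ we have $h_n^{-1}x_{n-1}h_ns_n^{-1}\in\ker(\operatorname{ev})$. By (4), it follows that $h^{-1}xhs^{-1}\in N$. Since $b$ can be arbitrarily large, this proves the conjugation property in Theorem A.

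### 3.5. The group is not trivial

For $x\in\Phi$, write $x^{(m)}=\pi_{n_{m+1}-1}x$ for its truncation at the end of epoch $m$.

**Lemma 2.** *If $x\in\Phi$ and $\|x\|\le1$, then for all $m\ge1$,*
$$f_m\bigl(f_{m+1}(\operatorname{ev}x^{(m+1)})\bigr)=f_m(\operatorname{ev}x^{(m)}).$$

**Proof.** To each $z\in\Phi_{n_{m+2}-1}$ we attach an expression $\mathcal E_m(z)$, with letters $t_{m,k}$ and constants in $\Gamma_{m-1}$. Replace each factor $a^{\pm1}$ of the reduced word of $z$ as follows.

* If $a$ has epoch less than $m$, use the constant $\operatorname{ev}a^{\pm1}$.
* If $a$ is a letter of epoch $m$, keep $a^{\pm1}$. If it is a letter of epoch $m+1$, delete it.
* If $a=\langle\lambda,y\rangle_j$ has epoch $m$ or $m+1$, and $b<m$, use the three items
$$h_{\lambda|m-1}^{-1},\quad[\lambda_m;\mathcal E_m(y^{\pm1})],\quad h_{\lambda|m-1}.$$
* If $a=\langle\lambda,y\rangle_j$ has epoch $m+1$ and $b=m$, use $\mathcal E_m(y^{\pm1})$ enclosed in $D_m$ nested $1$-brackets.

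In the last two cases, a letter $t_{m,k}$ in the reduced word of $y$ has weight $2^{-k}$ at stage $j-1$. So (1) gives $k>\lambda_m$, and $\mathcal E_m(z)$ is indeed an expression. Condition (1) also shows that $y$ has length at most $2^{m+1}$. So every non-root node has at most $3\cdot2^{m+1}$ items. If $z\in\Phi_{n_{m+1}-1}$, then $\operatorname{val}\mathcal E_m(z)=\operatorname{ev}z$.

Put $u=x^{(m+1)}$ and $v=x^{(m)}$. Since $\|x\|\le1$, both have length at most $2^{m+1}$. Hence Lemma 1 applies to $\mathcal E_{m+1}(u)$, $\mathcal E_m(u)$ and $\mathcal E_m(v)$.

*Step 1.* The non-root nodes of $\mathcal E_{m+1}(u)$ correspond to the occurrences in $u$, at any level of nesting, of symbols $\langle\lambda,y\rangle_j^{\pm1}$ of epoch $m+1$. Each such occurrence also gives a node $\mathcal E_m(y^{\pm1})$ of $\mathcal E_m(u)$, at no smaller depth. Empty the latter node whenever the former is inactive, and call the resulting expression $E'$. We claim that
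$$f_{m+1}(\operatorname{ev}u)=\operatorname{val}E'.$$

To see this, compare the two sides recursively over the active nodes of $\mathcal E_{m+1}(u)$. A letter of epoch $m+1$ contributes $1$ to both sides. A generator of epoch at most $m$ contributes its image under $\operatorname{ev}$ to both. A symbol of epoch $m+1$ contributes to both the conjugate by $h_{\lambda|m}$ of the contribution of its content. An inactive content contributes $1$ to both.

Inactive nodes of $\mathcal E_{m+1}(u)$ have depth greater than $D_m$, by our choice of $d$. So the nodes we emptied are inactive in $\mathcal E_m(u)$. Lemma 1(c) gives
$$f_m\bigl(f_{m+1}(\operatorname{ev}u)\bigr)=f_m(\operatorname{val}\mathcal E_m(u)).\tag{5}$$

*Step 2.* For $0\le r\le D_m$, let $\theta_r(z)$ be the value of $\mathcal E_m(z)$ after all nodes of depth $r$ are emptied. By induction on $r$, each $\theta_r$ is a homomorphism. We claim that
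$$\theta_r(\pi_nz)=\theta_r(z)\qquad\text{whenever } n_m+r\le n<n_{m+1}.\tag{6}$$
For $r=0$ both sides are $1$. For $r\geq 1$ it suffices to treat a generator $z$ of stage $j>n$. There are three cases.

* If $z$ is a letter, it has epoch $m+1$, and both sides are $1$.
* If $z=\langle\lambda,y\rangle_j$ with $b=m$, then $\pi_nz=1$ by (3). Also $\theta_r(z)=1$, because there are $D_m\ge r$ nested brackets.
* If $z=\langle\lambda,y\rangle_j$ with $b<m$, then by (3) the two sides are the conjugates by $h_{\lambda|m}$ of $\theta_{r-1}(\pi_{n-1}y)$ and $\theta_{r-1}(y)$. These agree by induction on $r$.

Taking $r=D_m$ and $n=n_{m+1}-1$ in (6) gives $\theta_{D_m}(u)=\theta_{D_m}(v)$. Nodes of depth $D_m$ are inactive, so Lemma 1(c) yields
$$f_m(\operatorname{val}\mathcal E_m(u))=f_m(\theta_{D_m}u)=f_m(\theta_{D_m}v)=f_m(\operatorname{ev}v).$$
Together with (5), this proves the lemma. ∎

Suppose now that $x\in\Phi$, $\|x\|\le1$ and $g=\operatorname{ev}x\in\Gamma_1$. For large $m$ we have $x^{(m)}=x$, and so $f_m(\operatorname{ev}x^{(m)})=g$. By Lemma 2 and downward induction, this equality holds for every $m\ge2$. In particular,
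$$g=f_2(\operatorname{ev}x^{(2)}).$$
There are only finitely many possibilities for $x^{(2)}$, and hence for $g$.

Since $\Gamma_1$ is infinite, some power $t=t_{1,1}^r$ is not of the form $\operatorname{ev}x$ with $x\in\Phi$ and $\|x\|\le1$. Then $t\notin N$. Otherwise some $y\in\ker(\operatorname{ev})$ would satisfy $\|y^{-1}t\|\le1$, while $\operatorname{ev}(y^{-1}t)=t$. Therefore $G\ne1$.

### 3.6. The group is not locally compact

Suppose it were. By §3.4, every element has conjugates arbitrarily close to $1$. So the modular function is trivial, and Haar measure $\eta$ is invariant under conjugation.

Choose $g\ne1$ and a compact neighbourhood $U$ of $1$ with $U\cap gU=\emptyset$. Conjugating $U\cup gU$ into $U$ gives $2\eta(U)\le\eta(U)$, a contradiction. This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

Let $P$ be the group of increasing bijections of $[0,\infty)$ that are piecewise linear, with rational slopes, rational breakpoints, and finitely many breakpoints in each bounded interval. For rational $t>0$, put
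$$V_t=\{g\in P:g|_{[0,t]}=\mathrm{id}\}.$$
Then $gV_tg^{-1}=V_{g(t)}$, and $gV_t$ consists of the elements that agree with $g$ on $[0,t]$.

The subgroups $V_t$ have countable index and form a basis at $1$ for a separable metrizable group topology. If $g_n$ and $g_n^{-1}$ are both eventually constant on each bounded interval, then $g_n$ converges in $P$. So the two-sided uniformity is complete, and $P$ is an uncountable non-archimedean Polish group.

The proof uses the fact that all conjugates of the basic subgroups are linearly ordered by inclusion. This feature was suggested by Knight's model [Kn].

**Lemma 3.** *Let $O\subseteq P$ be dense and open. Let $a,b,t$ be positive rationals with $t>a$, and let $c_1,\dots,c_k\in P$ satisfy $c_i(t)>b$. Then there are $g\in V_b$ and $h\in V_a$ with $gc_iV_th\subseteq O$ for all $i$.*

**Proof.** We use induction on $k$, the case $k=0$ being trivial. Renumber so that $c_1(t)$ is least. Choose a rational $a'\in(a,t)$ with $c_1(a')>b$. Choose $u\in O\cap c_1V_{a'}$, and then a rational $a_1>a'$ with $uV_{a_1}\subseteq O$. Put $b_1=u(a_1)>b$ and $t_1=a_1+1$.

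Take $h_1\in V_{a'}$ with $h_1(t_1)=t$, and set $g_1=uh_1^{-1}c_1^{-1}$. Then $g_1$ is the identity on $[0,c_1(a')]$, so $g_1\in V_b$. With $c_i'=g_1c_ih_1$, we have
$$g_1c_iV_th_1=c_i'V_{t_1},\qquad c_1'=u,\qquad c_i'(t_1)\ge u(t_1)>b_1.$$

By induction there are $g_2\in V_{b_1}$ and $h_2\in V_{a_1}$ with $g_2c_i'V_{t_1}h_2\subseteq O$ for $i\ge2$. Since $V_{b_1}=uV_{a_1}u^{-1}$, we also have
$$g_2c_1'V_{t_1}h_2\subseteq uV_{a_1}\subseteq O.$$
Take $g=g_2g_1$ and $h=h_1h_2$. ∎

Let $C\subseteq P$ be compact, let $O$ be dense and open, and let $T>0$ be rational. The set $\{c^{-1}(T):c\in C\}$ is finite. So there is a rational $t>T$ with $c(t)>T$ for all $c\in C$. Cover $C$ by finitely many cosets $c_iV_t$ with $c_i\in C$. Lemma 3 gives $g,h\in V_T$ with $gCh\subseteq O$.

Applying this to every translate $g_0Ch_0$ shows that the open set $\{(g,h):gCh\subseteq O\}$ is dense in $P^2$. By Baire's theorem, if $A$ is comeager then $gCh\subseteq A$ for comeager many pairs $(g,h)$. This is the main assertion of Theorem B.

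In particular, no comeager set is Haar null. This gives (2) and (3).

For (1), suppose that $\mu$ witnesses that a non-meager Borel set $B$ is Haar null. Let $S\subseteq P$ be countable and dense. Then $SB$ is comeager, and $\mu$ witnesses that $SB$ is Haar null. This is a contradiction. ∎

## 5. Proof of Theorem C

In a locally compact Polish group, a compact neighbourhood is neither Haar null nor Haar meager. Moreover, a closed Haar null set is Haar meager: choose a compactly supported witness measure and use the inclusion of its support.

It therefore suffices to take a non-archimedean Polish group $G$ with a compact set $K$ that is not Haar null, and to prove that $G$ is locally compact.

We use the usual infinite convolution construction (see [EN]). Suppose compact sets $C_1,C_2,\dots$ are chosen successively, each inside a sufficiently small open subgroup depending on its predecessors. Then the products $c_1c_2\cdots$, with $c_n\in C_n$, converge uniformly in a complete metric. The same holds for the products $\cdots c_2c_1$. We say that such sets *shrink fast*.

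**Lemma 4.** *For every open subgroup $V$ there are an open subgroup $U\le V$ and a compact $L\subseteq V$ such that every compactly supported probability measure $\nu$ on $U$ satisfies $\nu(gLh)>0.9$ for some $g,h\in V$.*

We then say that $(U,L)$ *serves* $V$.

**Proof.** Write $G=\bigcup_id_iV$, a countable union. Suppose that for every $i$ and every open subgroup $U\le V$ there is a compactly supported probability measure $\nu$ on $U$ with
$$\nu(gKd_ih)\le0.9\qquad(g\in G,\ h\in V).$$
Choose such measures $\nu_n$, with supports shrinking fast, so that each $i$ is treated infinitely often. Let $x=x_1x_2\cdots$, where the $x_n$ are independent with laws $\nu_n$.

Fix $g\in G$ and $h\in d_iV$. If $\nu_n$ treats $i$, the event $x\in gKh$ has conditional probability at most $0.9$ given all factors other than $x_n$. The same bound therefore holds given $x_1,\dots,x_{n-1}$. By Lévy's zero–one law the event has probability zero. So $K$ is Haar null, a contradiction.

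Hence there are $i$ and $U\le V$ such that every such $\nu$ on $U$ gives mass greater than $0.9$ to some $gKd_ih$ with $h\in V$. Let $a_1V,\dots,a_rV$ be the cosets that meet $Kd_i$. Then $L=\bigcup_j(a_j^{-1}Kd_i\cap V)$ is as required. ∎

**Lemma 5.** *Every open subgroup $H\le G$ has an open subgroup $H^*$ with the following property. If $H$ acts continuously on a countable discrete set $X$, and some open subgroup of $H$ has only finite orbits, then $H^*$ has only finite orbits.*

**Proof.** Let $(U_1,L_1)$ serve $H$, let $(U_2,L_2)$ serve $U_1$, and put $H^*=U_2$. Given such an action $\rho:H\to\operatorname{Sym}(X)$, give $Q=\rho(H)$ the quotient topology of $H/\ker\rho$.

*We first show that $Q$ is locally compact.* Let $V\le H$ be open with finite orbits, and let $(U,L)$ serve $V$. The closures $\widehat U\le\widehat V$ of $\rho(U)$ and $\rho(V)$ in $\operatorname{Sym}(X)$ are profinite groups.

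The Haar measure of $\widehat U$ is a weak limit of images of finitely supported probability measures on $U$. Apply Lemma 4 to these measures, and pass to a subsequence along which the images of the translating elements converge in $\widehat V$. We obtain $g,h\in\widehat V$ such that $g\rho(L)h\cap\widehat U$ has Haar measure at least $0.9$.

By the classical Steinhaus–Weil theorem, there is an open subgroup $M_0\le\widehat U$ with
$$M:=hM_0h^{-1}\subseteq\rho(L^{-1}L).$$
The topologies of $Q$ and $\operatorname{Sym}(X)$ agree on the compact set $\rho(L^{-1}L)$. So $M$ is compact in $Q$. Its open subgroup $M_1=M\cap\rho(U)$ is compact in $Q$ and has finite index in $M$.

In every finite continuous quotient of $\widehat V$, the images of $M$ and $M_0$ have the same size. So the image of $M_1$ has index at most $[M:M_1][\widehat U:M_0]$ in the image of $\widehat U$. Hence $M_1$ has finite index in $\widehat U$, and therefore in $\rho(U)$. Thus $\rho(U)$ is a compact open subgroup of $Q$.

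*We now show that $\rho(H^*)$ is compact.* Let $\eta$ be a left Haar measure on $Q$ and $\Delta$ its modular function. For $u\in U_1$, applying Lemma 4 to $(\delta_1+\delta_u)/2$ shows that $u$ is conjugate in $H$ to an element of $L_1^{-1}L_1$. So $\Delta\circ\rho$ is bounded on the group $U_1$, and hence equals $1$ there.

Let $C\subseteq\rho(U_2)$ be compact with $\eta(C)>0$. Lift the normalized restriction of $\eta$ to $C$ to a compactly supported measure on $U_2$. For some $g,h\in U_1$ we get
$$0.9\,\eta(C)\le\eta(\rho(gL_2h))=\eta(\rho(L_2)).$$
So the open subgroup $\rho(U_2)$ has finite Haar measure. It is therefore compact, and its orbits are finite. ∎

Let $(U,L)$ serve $G$. Fix an open subgroup $W$, and let $a$ be the point $W$ of $G/W$. Call an open subgroup $H\le U$ *tame* if some open subgroup of $H$ has only finite orbits on $Ha$.

**It suffices to prove that $U$ is tame.** Indeed, Lemma 5 then shows that $U^*\cap W$ has finite index in $U^*$. Since $U^*$ does not depend on $W$, it is a compact open subgroup of $G$.

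Suppose that $U$ is not tame.

*Step 1. There is a sequence $u_i\to1$ in $U$, generating a group $\Sigma$, such that for every open subgroup $V$ some $b\in\Sigma a$ has infinite $V$-orbit.*

Open subgroups of tame groups are tame. The union of an increasing sequence $H_1\le H_2\le\cdots$ of tame groups is also tame, because by Lemma 5 the single group $H_1^*$ has finite orbits on every $H_ia$.

Let $U=V_0\ge V_1\ge\cdots$ be a basis of open subgroups. We recursively choose nonempty finite sets $S_j\subseteq V_j$ so that none of the groups
$$H_j=\langle S_0,\dots,S_{j-1},V_j\rangle$$
is tame. This is possible because $H_j$ is a countable increasing union of groups $\langle S_0,\dots,S_{j-1},S,V_{j+1}\rangle$ with $S\subseteq V_j$ finite.

Since $H_j$ is not tame, some point of $H_ja$ has infinite $V_j$-orbit. When choosing $S_j$, enlarge it so that this point lies in $\langle S_0,\dots,S_j\rangle a$. Listing $S_0,S_1,\dots$ consecutively gives the required sequence.

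*Step 2. There are compactly supported probability measures $\mu_1,\mu_2$ on $U$, and integers $r(b)$ for $b\in\Sigma a$, such that*
$$b\in(A^{-1}A)^{r(b)}a\quad\text{for every Borel }A\text{ with }\mu_1(A),\mu_2(A)>\tfrac12.\tag{7}$$

Partition the indices $i$ into consecutive finite intervals $I_1,I_2,\dots$. Let $z_k$ be the product of the elements $u_i^{\xi_i}$, $i\in I_k$, in decreasing order of $i$, where the $\xi_i\in\{0,1\}$ are independent fair bits.

By taking $I_{k+1}$ long enough, we can force $z_{k+2}$ into any prescribed open subgroup depending on $I_1,\dots,I_k$. We may therefore arrange that $\cdots z_5z_3z_1$ and $\cdots z_6z_4z_2$ converge uniformly. Let $\mu_1$ and $\mu_2$ be their laws.

Let $A$ be as in (7). For each $i$, it contains two of these products whose bits differ only at $i$. Hence $y^{-1}u_iy\in A^{-1}A$, where $y$ is a product of elements $u_l$ with distinct indices $l<i$. By induction, $u_i\in(A^{-1}A)^{3^{i-1}}$. This implies (7).

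*Step 3. The contradiction.*

Enumerate $G/W$ as $a_1,a_2,\dots$. Using Step 1, recursively choose points $b_k\in\Sigma a$ and finite sets $B_k\subseteq U$, shrinking fast, such that:

* the points $\beta b_k$, for $\beta\in B_k$, are distinct;
* $|B_k|>2\,\bigl|(L^{-1}L)^{r(b_k)+1}a_k\bigr|$, the right side being finite because $L$ is compact;
* $B_k$ fixes $B_l^{-1}B_lb_l$ pointwise for every $l<k$.

Let $\mu_3$ be the law of $\beta_1\beta_2\cdots$, where the $\beta_k$ are independent and uniform on $B_k$. Apply Lemma 4 to $(\mu_1+\mu_2+\mu_3)/3$. We obtain a set $A=gLh$ with $\mu_i(A)>1/2$ for $i=1,2,3$. Choose $k$ with $ha=a_k$.

By Fubini's theorem there are $y,z\in U$ and $B'\subseteq B_k$ such that $|B'|>|B_k|/2$, $yB'z\subseteq A$, and $z$ fixes $B_k^{-1}B_kb_k$ pointwise. Fix $\beta'\in B'$. The points
$$(y\beta'z)^{-1}(y\beta z)\,b_k=\beta'^{-1}\beta b_k\qquad(\beta\in B')$$
are distinct. By (7), they all lie in
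$$(A^{-1}A)^{r(b_k)+1}a=h^{-1}(L^{-1}L)^{r(b_k)+1}a_k.$$
This set has fewer than $|B_k|/2$ elements, a contradiction. So $U$ is tame, and Theorem C follows. ∎

## References

[Ba] T. Banakh, *A Polish group containing a Haar null $F_\sigma$-subgroup that cannot be enlarged to a Haar null $G_\delta$-set*, arXiv:1604.00150.

[BO] N. H. Bingham and A. J. Ostaszewski, *The Steinhaus–Weil property: its converse, subcontinuity and Solecki amenability*, arXiv:1607.00049.

[Ch] J. P. R. Christensen, *On sets of Haar measure zero in abelian Polish groups*, Israel J. Math. 13 (1972), 255–260.

[Da] U. B. Darji, *On Haar meager sets*, Topology Appl. 160 (2013), 2396–2400.

[DEKKV] U. B. Darji, M. Elekes, K. Kalina, V. Kiss and Z. Vidnyánszky, *The structure of random automorphisms of countable structures*, arXiv:1705.07593.

[Do] P. Dodos, *The Steinhaus property and Haar-null sets*, Bull. Lond. Math. Soc. 41 (2009), 377–384.

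[DV] M. Doležal and V. Vlasák, *Haar meager sets, their hulls, and relationship to compact sets*, arXiv:1603.09510.

[EN] M. Elekes and D. Nagy, *Haar null and Haar meager sets: a survey and new results*, arXiv:1606.06607.

[EV] M. Elekes and Z. Vidnyánszky, *Haar null sets without $G_\delta$ hulls*, arXiv:1312.7667.

[Ja] E. Jabłońska, *Some analogies between Haar meager sets and Haar null sets in abelian Polish groups*, J. Math. Anal. Appl. 421 (2015), 1479–1486.

[Kn] J. F. Knight, *A complete $L_{\omega_1\omega}$-sentence characterizing $\aleph_1$*, J. Symbolic Logic 42 (1977), 59–62.

[So] S. Solecki, *Amenability, free subgroups, and Haar null sets in non-locally compact groups*, Proc. London Math. Soc. 93 (2006), 693–722.
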